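\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\parskip=\medskipamount

\title{A Converse to Chaplygin's Reducibility Theorem,\\ and a Second Reducibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
We study the Hamiltonization of nonholonomic Chaplygin systems on an energy level, with no restriction on the symplectic form, the Hamiltonian or the change of time. We first show that in three degrees of freedom the equation for Chaplygin's reducing multiplier may be given a source term. This Hamiltonizes a new class of systems, one for each $SO(3)$ connection with invertible curvature. We then prove that there is no third mechanism when the shape space is closed and the reduced dynamics has pinched negative curvature. For such systems in four or more degrees of freedom, any Hamiltonization of a single energy level forces a reducing multiplier to exist. Finally, near a hyperbolic manifold we show that a system is Hamiltonizable exactly when the Floquet multipliers of its periodic orbits occur in reciprocal pairs. Our examples include Hamiltonizable systems that have no reducing multiplier and whose trajectories are not the geodesics of any Finsler metric.\par}

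\section*{Introduction}

The equations of a nonholonomic system do not follow from Hamilton's principle, but some of them become Hamiltonian once the symmetries are factored out and time is rescaled. Chaplygin's Reducibility Theorem \cite{Chap} says that this happens in two degrees of freedom whenever there is an invariant measure whose density depends only on the configuration. That density is the factor $f$ in $d\tau=f\,dt$, known as the \emph{reducing multiplier}. For any number of degrees of freedom, Fernandez, Mestdag and Bloch \cite{FMB} turned the search for $f$ into a linear system of first-order partial differential equations.

The geometry of the multiplier is by now well understood \cite{Stan,CCD,E}, and there are examples in every dimension \cite{FJ}. Garc\'ia-Naranjo and Marrero \cite{GM} characterized the systems whose almost symplectic form is conformally closed. Gauge transformations of the bracket \cite{BG} and projective geodesic extensions \cite{BeM} have enlarged the class of systems that can be treated. These works decide whether there is a Hamiltonian structure \emph{of a prescribed shape}. When their conditions fail, the system might still be Hamiltonian for some other symplectic form, with a change of time that depends on the velocities. Bolsinov, Borisov and Mamaev \cite{BBM} studied this unrestricted problem near periodic orbits and invariant tori. Two basic questions remain: is there a mechanism different from Chaplygin's, and can one ever list all the mechanisms? The second question is global, since every flow is Hamiltonian in a flow box.

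We answer the first question, and we answer the second for an explicit open class of systems in every number $m\ge3$ of degrees of freedom. Section 1 sets up the problem. In Section 2 we find a second mechanism, special to $m=3$, in which the symplectic form carries a monopole charge on the sphere of velocities (Theorem \ref{t:red}). Section 3 contains the main result, Theorem \ref{t:main}: under a curvature pinching condition, \emph{every} smooth Hamiltonization of an energy level comes from one of the two mechanisms. In Section 4 we prove that near a hyperbolic manifold the classical obstruction at periodic orbits is the only one (Theorem \ref{t:per}). Section 5 gives examples, and two analytic arguments are left to the Appendix. The results of Section 2 hold on any shape space. Those of Sections 3 and 4 need negative curvature, and so do not cover the classical rolling bodies.

Several tools come from other fields. The monopole form is Sternberg's coupling form \cite{St}, and the metric with torsion defined by an $SO(3)$ connection is known in gauge theory \cite{FHJL,HKS}. We have not found either of them used for Hamiltonization. Section 3.1 adapts to connections with torsion the Pestov identity of \cite{GPSU} and the finite degree argument of Paternain and Salo \cite{PS}; see \cite{Be} for magnetic flows. The closest rigidity results known to us concern invariant \emph{volumes} of Gaussian thermostats \cite{DP} and invariant two-forms of \emph{Riemannian} geodesic flows \cite{Ham}. Section 4 uses Parry's homoclinic loops \cite{Pa}, as developed in \cite{Sa} for fiber bunched cocycles and in \cite{CL} for traces of unitary cocycles.

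\section{Nonholonomic Chaplygin Systems}

All data are smooth unless stated otherwise. The shape space $M=Q/G$ is connected, of dimension $m\geq3$.

\subsection{The Reduced Equations}

The reduced Lagrangian of a Chaplygin system is $\frac12|\dot r|^2-V(r)$ for a metric $g=\ip{\cdot,\cdot}$ on $M$. The constraints contribute the force $-\mu_a(\dot r)\mathcal B^a(\cdot,\dot r)$, where $\mathcal B$ is the curvature of the constraints and $\mu$ is the momentum of the symmetry group \cite{Koi,FMB}. Define a tensor $T$ by
\[
\ip{T(Y,Z),w}=\mu_a(w)\,\mathcal B^a(Y,Z).
\]
Its components are the $K^\gamma_{\alpha\beta}$ of \cite{FMB}, and up to sign it is the gyroscopic tensor of \cite{GM}. Let $\nabla$ be the metric connection with torsion $T$, and let $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ be its curvature. If $\nabla^g$ is the Levi-Civita connection, then $\ip{\nabla_vv-\nabla^g_vv,Y}=\ip{T(Y,v),v}$. The reduced equations are therefore
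\begin{equation}\label{red}
\nabla_{\dot r}\dot r=-\grad V .
\end{equation}

Every triple $(g,T,V)$ arises in this way. Using an embedding of $M$ in Euclidean space, write $\ip{T(Y,Z),w}=\sum_{a=1}^k\mu_a(w)\,dA^a(Y,Z)$ with one-forms $\mu_a,A^a$. On $M\times\R^k$ take
\[
L=\tfrac12\Big|\dot r-\sum_a\phi^a\mu_a^\sharp\Big|^2+\tfrac12\sum_a(\phi^a)^2-V,\qquad \phi^a=\dot x^a+A^a(\dot r),
\]
with the constraints $\phi^a=0$. A virtual displacement has $\delta\phi^a=dA^a(\delta r,\dot r)$, so the Lagrange--d'Alembert principle gives \eqref{red}.

\subsection{Energy Levels}

Fix an energy $h$, and assume that $V<h$ (otherwise restrict to a component of this region). The metric connection with torsion $T$ for the Jacobi metric $e^{2\psi}g=2(h-V)g$ is
\[
\nabla_YZ+d\psi(Y)Z+d\psi(Z)Y-\ip{Y,Z}\grad\psi .
\]
Since $|\dot r|^2\grad\psi=-\grad V$, its geodesics are the solutions of \eqref{red} with energy $h$, up to parameterization. From now on $g$ denotes a constant multiple of the Jacobi metric, and $\nabla$ its connection with torsion $T$. The energy level becomes the unit sphere bundle $\pi:\Sigma\to M$, with the geodesic vector field $X$ of $\nabla$.

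We call a two-form $\omega$ on $\Sigma$ \emph{invariant} if $d\omega=0$ and $i_X\omega=0$. The system is \emph{Hamiltonizable on the level} $h$ if some invariant form has kernel exactly $\R X$. This is the weakest smooth notion of Hamiltonization in the same number of degrees of freedom. Indeed, if the trajectories in $\Sigma$ are those of any Hamiltonian system on a regular energy level, the symplectic form restricts to such an $\omega$. Conversely, let $\alpha=\ip{v,dr}$. Then $\omega+d(H\alpha)$ is symplectic on $\Sigma\times\R$ near $H=0$, and the Hamiltonian $H$ generates $X$ on that level.

We write tangent vectors at $v\in\Sigma$ as pairs $(Y,w)$, where $Y$ is the projection to $M$ and $w\perp v$ is the covariant derivative of $v$. Thus $X=(v,0)$, and
\begin{equation}\label{da}
d\alpha\big((Y,w),(Y',w')\big)=\ip{w,Y'}-\ip{w',Y}+\ip{T(Y,Y'),v}.
\end{equation}

\section{Hamiltonization on an Energy Level}

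\subsection{A Second Reducibility Theorem}

Suppose for the moment that $m=3$ and that $M$ is oriented. Write $R(Y,Z)u=F(Y,Z)\times u$, and define the \emph{monopole form}
\begin{equation}\label{Om}
\Omega\big((Y,w),(Y',w')\big)=\ip{v,w\times w'}-\ip{F(Y,Y'),v}.
\end{equation}
It restricts to the area form on each sphere of velocities. It is also closed. To see this, write $\Omega=\frac12\ip{v,\nabla v\times\nabla v}-\ip{F,v}$ and use $d^\nabla\nabla v=F\times v$ and the Bianchi identity $d^\nabla F=0$. Both terms have exterior derivative $\ip{F,\nabla v}$, and these cancel.

Throughout the paper $s$ is a real constant, \emph{understood to be zero unless $m=3$ and $M$ is oriented}.

\begin{theorem}\label{t:red}
Let $f$ be a function on $M$. The form $\omega=d(f\alpha)+s\Omega$ is invariant if and only if, for all vectors $v$ and $Y$,
\begin{equation}\label{star}
df(v)\ip{v,Y}-df(Y)|v|^2+f\ip{T(v,Y),v}=s\ip{F(v,Y),v}.
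\end{equation}
In that case the flow preserves the measure with density $N=f^{m-1}$ if $s=0$, and
\begin{equation}\label{N}
N=f^2-sf\ip{T(e_1,e_2),e_3}+s^2\ip{F(e_1,e_2),e_3}
\end{equation}
if $m=3$, where $(e_i)$ is any oriented orthonormal frame. Either $N$ vanishes identically, or it vanishes nowhere and $\omega$ Hamiltonizes the level.
\end{theorem}

\begin{proof}
By \eqref{da} and \eqref{Om}, $i_X\omega$ vanishes on vertical vectors, and its value on $(Y,0)$ is the difference of the two sides of \eqref{star}. This proves the first claim.

Assume \eqref{star}. The form $\alpha\wedge\omega^{m-1}$ is preserved by the flow, because its contraction with $X$ is the closed form $\omega^{m-1}$. Write it as $N\alpha\wedge(d\alpha)^{m-1}$. If $s=0$, then clearly $N=f^{m-1}$. If $m=3$, the expression $\omega((Y,0),(Z,0))$ is trilinear in $(v,Y,Z)$, skew in $Y,Z$, and zero for $Y=v$. It therefore equals $\kappa\ip{v,Y\times Z}$, where the function
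\[
\kappa=f\ip{T(e_1,e_2),e_3}-s\ip{F(e_1,e_2),e_3}
\]
does not depend on the frame. At $v=e_3$, the restriction of $\omega$ to $\ker\alpha$ is
\[
s\,w_1\wedge w_2+f(w_1\wedge Y_1+w_2\wedge Y_2)+\kappa\,Y_1\wedge Y_2 .
\]
Squaring gives $N=f^2-s\kappa$, which is \eqref{N}.

The zero set of $N$ in $M$ is closed. It is also open, since it contains every geodesic that meets it. Finally, $\ker\omega=\R X$ wherever $N\ne0$.
\end{proof}

For $s=0$, equation \eqref{star} is the multiplier equation of \cite[Section 2.1]{FMB}, and we call a nonzero solution a \emph{reducing multiplier}. In this case the equation is unchanged by conformal changes of $g$, so it does not involve $V$ or $h$. The same computation on $TM$, with the original metric, shows that the vector field of \eqref{red} contracts with the symplectic form $d(f\alpha)$ to $-f\,d(\frac12|v|^2+V)$. A reducing multiplier thus Hamiltonizes the whole phase space, for every potential.

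For $s\neq0$ the equation has a source term, and solutions are easy to produce.

\begin{corollary}\label{c:conn}
Let $D$ be a metric connection on an oriented Euclidean bundle $\mathcal E$ of rank three over a three-manifold $M$ with a volume form. Suppose that its curvature $F:\wedge^2TM\to\mathcal E$ is invertible. Identify $u\in\mathcal E$ with the vector $\bar u\in TM$ defined by
\[
\mathrm{vol}(\bar u,Y,Z)=\ip{F(Y,Z),u}.
\]
Then $D$ becomes a metric connection on $TM$, and $\Omega$ Hamiltonizes the corresponding Chaplygin system with $V=0$ on each positive energy level.
\end{corollary}

\begin{proof}
We have $\ip{F(v,Y),v}=\mathrm{vol}(v,v,Y)=0$. So $(f,s)=(0,1)$ solves \eqref{star}, and $N=\mathrm{vol}(e_3,e_1,e_2)\neq0$.
\end{proof}

The connection $D$ is subject only to an open condition. We shall see in Section 5 that these systems need not have a reducing multiplier.

\subsection{Invariant Forms of Degree One}

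Let $\fA=TM\oplus\so(TM)$. We put $(Y\wedge Z)u=\ip{Y,u}Z-\ip{Z,u}Y$ and give $\so(TM)$ the norm $|\Lambda|^2=\frac12\tr\Lambda^T\Lambda$, so that $\ip{Y\wedge Z,\Lambda}=\ip{Z,\Lambda Y}$. An element $a=(Y,\Lambda)$ of $\fA$ defines the tangent vector $a_v=(Y,\Lambda v)$ at each point $v$ of its fiber, and all tangent vectors arise in this way. A two-form $\omega$ is therefore encoded by the map
\[
W:\Sigma\to\wedge^2\fA^*,\qquad W(v)(a,a')=\omega(a_v,a'_v).
\]
We say that $\omega$ has \emph{degree at most $k$} if, on each fiber, $W$ is the restriction of a polynomial in $v$ of degree at most $k$. For $d(f\alpha)$ and $\Omega$ the map $W$ is linear in $v$. If $\omega$ is invariant, then
\begin{equation}\label{ker}
W(v)(a,\cdot)=0\quad\text{for }a=(v,0),\text{ and for }a=(0,\Lambda)\text{ with }\Lambda v=0 .
\end{equation}

\begin{proposition}\label{p:one}
Every invariant form of degree at most one equals $d(f\alpha)+s\Omega$ for some solution $(f,s)$ of \eqref{star}.
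\end{proposition}

\begin{proof}
Applying \eqref{ker} at $v$ and at $-v$ shows that the constant term of $W$ annihilates the elements listed there. As $v$ varies they span $\fA$, because $m\ge3$. So $W$ is linear, and $\omega$ is odd under $v\mapsto-v$.

Let $e_1,e_2,e_3$ be orthonormal, and put $\Lambda=e_1\wedge e_2$, $\Lambda'=e_1\wedge e_3$. The linear function $W(v)(\Lambda,\Lambda')$ vanishes on $\ker\Lambda+\ker\Lambda'=e_1^\perp$, so it is a multiple of $v_1$. On the unit sphere in the span of the $e_i$ we have $\ip{v,\Lambda v\times\Lambda'v}=v_1$. Hence $\omega$ restricts to a constant multiple $s$ of the area form on this sphere. If $m\ge4$, the sphere bounds in the fiber and $s=0$ by Stokes' theorem. If $m=3$, the same theorem shows that $s$ is constant on $M$, and is zero if $M$ is not orientable.

The closed form $\omega'=\omega-s\Omega$ thus vanishes on the fibers. It follows that for each $Y$ the one-form $w\mapsto\omega'((0,w),(Y,0))$ is closed on the fiber, so it is the differential of a function. The derivatives of that function along all rotation fields are linear in $v$, so the function is affine. Therefore $\omega'((0,w),(Y,0))=\ip{Pw,Y}$ for an endomorphism $P$ of $TM$. Since $i_X\omega'$ vanishes on vertical vectors, $\ip{Pw,v}=0$ whenever $w\perp v$. This forces $P=f\,\mathrm{id}$.

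Now $\omega'-d(f\alpha)$ is closed and annihilates vertical vectors, so it is pulled back from $M$. It is then both even and odd under $v\mapsto-v$, and must vanish.
\end{proof}

\section{The Converse of Chaplygin's Theorem}

In this section $M$ is closed. Let $\theta(Z)=\tr T(\cdot,Z)$, and put
\[
K_0=-\max\ip{R(Y,Z)Z,Y},\qquad \tau=\max|T(Y,Z)|+\max|\theta|,
\]
where $Y,Z$ range over orthonormal pairs. We first show that negative curvature makes every invariant form polynomial. We then use pinching to lower the degree to one.

\subsection{Invariant Forms Are Polynomial}

Let $\mathcal E$ be a tensor bundle over $M$. A section $u$ of $\pi^*\mathcal E$ has an expansion $\sum_l u_l$ in spherical harmonics on the fibers, and we identify $u_l$ with a homogeneous harmonic polynomial in $v$. The covariant derivative $Xu=\sum_iv_i\nabla_iu$ splits as $X_+u+X_-u$, where $X_\pm$ changes the degree by $\pm1$. We write $\|\cdot\|$ for the $L^2$ norm on $\Sigma$, and $\rho$ for the largest operator norm of the curvature of $\mathcal E$ on an orthonormal pair. The following inequality is proved in the Appendix.

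\begin{proposition}\label{p:energy}
If $u=u_l$ and $\lambda_l=l(l+m-2)$, then
\begin{multline*}
(2l+m)\|X_+u\|^2\ \ge\ (2l+m-4)\|X_-u\|^2\\
+\Big[\big(K_0-\tfrac14\tau^2\big)\lambda_l-\rho\sqrt{(m-1)\lambda_l}\Big]\|u\|^2 .
\end{multline*}
\end{proposition}

Along a geodesic, the linearized flow is $\nabla_tY=w+T(v,Y)$, $\nabla_tw=R(v,Y)v$. These equations lift to the equation $\nabla_ta=\mathcal A(v)a$ on $\fA$, where
\[
\mathcal A(v)(Y,\Lambda)=\big(\Lambda v+T(v,Y),\,R(v,Y)\big).
\]
Equivalently, the vector field defined by a section $a$ of $\fA$ satisfies
\begin{equation}\label{br}
[X,a]=\nabla_va-\mathcal A(v)a .
\end{equation}
The point of working with $\fA$ is that $\mathcal A(v)$ is \emph{linear} in $v$.

\begin{theorem}\label{t:poly}
If $K_0>\tau^2/4$, then all invariant forms have finite degree, bounded in terms of $(g,T)$ alone.
\end{theorem}

\begin{proof}
By \eqref{br}, an invariant form satisfies
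\[
(XW)(a,a')=-W(\mathcal A(v)a,a')-W(a,\mathcal A(v)a').
\]
Put $n_l=\|W_l\|^2$ and $q_l=\|X_-W_l\|^2$. Only $W_l$ and $W_{l+2}$ contribute to the component of degree $l+1$ of the right side. Hence
\[
\|X_+W_l+X_-W_{l+2}\|^2\le C(n_l+n_{l+2}).
\]
By Proposition \ref{p:energy} there is $c>0$ such that $\|X_+W_l\|^2\ge(1-2/l)q_l+cl\,n_l$ for all large $l$. Fix $j\ge 8C/c$. For large $l\ge j$ we obtain
\begin{align*}
(1-2/l)q_l+cl\,n_l&\le(1+j/l)q_{l+2}+(1+l/j)C(n_l+n_{l+2})\\
&\le(1+j/l)q_{l+2}+\tfrac14cl\,(n_l+n_{l+2}).
\end{align*}
So $E_l=(1-2/l)q_l+\frac14cl\,n_l$ satisfies $E_l\le(1+j/l)(1+2/l)E_{l+2}$. Iterating gives $E_l\le C'i^{j+2}E_{l+2i}$ for all $i\geq1$. Since $W$ is smooth, $E_l$ decays faster than any power of $l$. Thus $E_l=0$ beyond a threshold that depends only on $(g,T)$.
\end{proof}

\subsection{Pinched Systems}

The curvature of hyperbolic space is $R(Y,Z)=Y\wedge Z$. We call an energy level \emph{pinched} if, for some constant multiple of the Jacobi metric,
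\begin{equation}\label{pinch}
\tau\le\tfrac1{10},\qquad |R(Y,Z)-Y\wedge Z|\le\tfrac1{10}\quad\text{for all orthonormal }Y,Z .
\end{equation}
This class contains a neighborhood of every closed hyperbolic manifold. For $m\geq4$ it also contains systems on Gromov--Thurston manifolds \cite{GT}, which carry no hyperbolic metric.

\begin{theorem}\label{t:main}
On a pinched level, the invariant forms are exactly the forms $d(f\alpha)+s\Omega$ where $(f,s)$ solves \eqref{star}. The system is Hamiltonizable on that level if and only if \eqref{star} has a solution $(f,s)\neq(0,0)$.
\end{theorem}

\begin{proof}
Since $K_0\ge9/10$, Theorem \ref{t:poly} applies. Let $\omega\neq0$ be invariant, and let $W_k$ be the highest nonzero harmonic component of $W$. We assume that $k\ge2$ and derive a contradiction.

\emph{Step 1: the leading term.} Let $\mathcal C$ be the bundle of complex null cones
\[
\mathcal C=\{y\in TM\otimes\mathbb C:\ y\ne0,\ \ip{y,y}=0\},
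\]
where the metric is extended bilinearly. A homogeneous polynomial vanishes on $\mathcal C$ exactly when it is divisible by $\ip{y,y}$. Its restriction to $\mathcal C$ therefore determines, and is determined by, its harmonic component of top degree. In particular $\hat W=W_k|_{\mathcal C}$ is nonzero.

In a local orthonormal frame, $\mathcal C$ is the product of an open subset of $M$ with a complex manifold. We use the Cartan calculus of vector fields and forms that are smooth in $r$ and holomorphic in $y$. For $a\in\fA\otimes\mathbb C$ the vectors $a_y=(Y,\Lambda y)$ span the tangent spaces of $\mathcal C$, since $\Lambda y$ ranges over $y^\perp$. We also have the geodesic field $\hat X=(y,0)$ and the Euler field $E=(0,y)$.

The identities \eqref{ker} extend analytically to complex unit vectors. Moreover $\hat W(y)$ is the limit of $z^kW(y'/z)$ as $y'\to y$, where $z^2=\ip{y',y'}\ne0$. The space $\{\Lambda:\Lambda y'=0\}$ has constant dimension for $y'\ne0$, so it varies continuously. In the limit we get $\hat W(y)(a,\cdot)=0$ if $a_y=0$, and also if $a=(y,0)$. Thus $\hat W$ is a two-form on $\mathcal C$ with $i_{\hat X}\hat W=0$.

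The vector fields defined by sections of $\fA$ are closed under brackets, with the same bracket formula on $\Sigma$ and on $\mathcal C$. They also preserve each space of spherical harmonics. So the identity $d\omega(a,a',a'')=0$ holds for each $W_l$ separately, and $d\hat W=0$.

\emph{Step 2: a primitive.} Put $\beta=i_E\hat W$. The fields $a$ commute with $E$, so $\mathcal L_E\hat W=k\hat W$. Cartan's formula now gives
\[
d\beta=k\hat W,\qquad \beta(E)=\beta(\hat X)=0,\qquad \mathcal L_{\hat X}\beta=0 .
\]
For fixed $a$, the function $\beta(a_y)$ is holomorphic and homogeneous of degree $k$ on the null cone. A smooth projective quadric of positive dimension is projectively normal, so this function is the restriction of a polynomial. Hence
\[
\beta\big((Y,\Lambda)_y\big)=\ip{\beta_1(y),Y}+\ip{\beta_2(y),\Lambda},
\]
where $\beta_1$ and $\beta_2$ are harmonic of degree $k$, with values in the complexifications of $TM$ and $\so(TM)$.

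On $\mathcal C$ we have $(y\wedge Y)y=-\ip{y,Y}y$, so $\beta(E)=0$ implies $\ip{\beta_2,y\wedge Y}=0$. Put $S(Y,Z)=R(Y,Z)-Y\wedge Z$. By \eqref{br}, the equation $\mathcal L_{\hat X}\beta=0$ says that on $\mathcal C$
\[
\ip{\nabla_y\beta_1,Y}=-\ip{\beta_1,T(y,Y)}-\ip{\beta_2,S(y,Y)},\qquad \nabla_y\beta_2=-y\wedge\beta_1 .
\]
The model curvature $Y\wedge Z$ has dropped out. Take the harmonic components of degree $k+1$, and return to the real sphere bundle. Projection onto these components does not increase $L^2$ norms, so \eqref{pinch} gives
\begin{equation}\label{up}
\|X_+\beta_1\|\le\tfrac1{10}\big(\|\beta_1\|+\|\beta_2\|\big),\qquad \|X_+\beta_2\|\le\|\beta_1\| .
\end{equation}

\emph{Step 3: a lower bound.} For orthonormal $Y,Z$, the element $Y\wedge Z$ acts on $TM$ and on $\so(TM)$ with operator norm at most $1$. Any $\Lambda$ acts on them with operator norm at most $\sqrt2|\Lambda|$. So $\rho\le1+\sqrt2/10$ for both bundles. Since $k\ge2$, we have $\lambda_k\ge2m$. The bracket in Proposition \ref{p:energy} is then at least $\lambda_k$ times
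\begin{align*}
0.8975-\Big(\frac1{\sqrt2}+\frac1{10}\Big)\sqrt{1-\frac1m}&\ \ge\ 0.8975-0.8072\Big(1-\frac1{2m}\Big)\\
&\ \ge\ 0.09\,\frac{m+4}{m}.
\end{align*}
Also $\lambda_k/(2k+m)\ge2m/(m+4)$, because the left side increases with $k$. Therefore $\|X_+\beta_i\|^2\ge0.18\|\beta_i\|^2$, and in particular $\|X_+\beta_i\|\ge0.4\|\beta_i\|$.

Combining this with \eqref{up} gives $\|\beta_2\|\le2.5\|\beta_1\|$, and then $0.4\|\beta_1\|\le0.35\|\beta_1\|$. So $\beta=0$ and $\hat W=d\beta/k=0$, which is the desired contradiction.

Thus $k\le1$, and Proposition \ref{p:one} gives the first claim. For the second, it remains to check that $N\not\equiv0$ when $(f,s)\neq(0,0)$. This is clear if $s=0$. Otherwise \eqref{N} and \eqref{pinch} give $N\ge f^2-\frac1{10}|sf|+\frac9{10}s^2>0$.
\end{proof}

We can now state when Chaplygin's condition is necessary. As usual, a system is \emph{conformally Hamiltonian} on an open subset of phase space if there is a symplectic form on that set whose contraction with the vector field is a nowhere zero multiple of the differential of the energy.

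\begin{corollary}\label{c:conv}
(1) Suppose that $m\ge4$. A system that is Hamiltonizable on one pinched level has a reducing multiplier. It is therefore conformally Hamiltonian on the whole phase space, for every potential.

(2) Suppose that $m=3$ and $V=0$. A system that is conformally Hamiltonian on a neighborhood of a pinched level has a reducing multiplier.
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{t:main} with $s=0$. For (2), identify the nearby levels with $\Sigma$ by scaling the velocities, and write the symplectic form as $\omega_h+dh\wedge\gamma_h$. Each $\omega_h$ is invariant, $\gamma_h(X)$ vanishes nowhere, and $d\gamma_h=\partial_h\omega_h$. So $d\gamma_h$ is an exact invariant form. Its integral over a fiber is zero, and hence $d\gamma_h=d(f\alpha)$ with $(f,0)$ solving \eqref{star}.

If $f=0$, then $\gamma_h=\pi^*\eta+du$ for a one-form $\eta$ on $M$, since the fibers are simply connected. The flow is reversed by $v\mapsto-v$, so it has an invariant probability measure that is symmetric under this map. The integral of $\gamma_h(X)=\eta(v)+Xu$ against that measure is zero. This is impossible, because $\gamma_h(X)$ vanishes nowhere.
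\end{proof}

\section{Hamiltonization and Periodic Orbits}

The \emph{Floquet multipliers} of a periodic orbit are the eigenvalues of its linearized return map in $\Sigma$. For a Hamiltonizable system this map is symplectic, so $\lambda$ and $1/\lambda$ occur with equal multiplicity. We now show that this obstruction can be complete.

\begin{theorem}\label{t:per}
Let $(M,g_0)$ be a closed hyperbolic manifold of dimension $m\ge3$. For all smooth $(g,T)$ sufficiently close to $(g_0,0)$ in the $C^3$ topology, the following are equivalent:
\begin{enumerate}
\item[(i)] the Floquet multipliers of every periodic orbit occur in reciprocal pairs;
\item[(ii)] the system is Hamiltonizable on the level $\Sigma$;
\item[(iii)] equation \eqref{star} has a nonzero solution.
\end{enumerate}
In particular, for $m\geq4$ condition (i) is equivalent to the existence of a reducing multiplier.
\end{theorem}

\begin{proof}
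By Theorem \ref{t:main} and the preceding remark, we only need to show that (i) implies (ii). Put $d=m-1$, and fix a small $\delta>0$ depending only on $m$. After a radial projection, $X$ is $C^2$-close to the geodesic field $X_0$ of $g_0$.

We use the following standard facts \cite{HPS,FH}. The flow $\varphi_t$ of $X$ is a transitive Anosov flow, with a uniform local product structure. The bundle $T\Sigma/\R X$ splits as $E^s\oplus E^u$, and all contraction and expansion rates lie between $1-\delta$ and $1+\delta$. The two subbundles are $C^1$, with uniformly bounded $C^1$ norms, and they tend uniformly to those of $X_0$ as $X\to X_0$. Finally, a closed chain of orbit arcs with jumps at most $\epsilon$ is $O(\epsilon)$-shadowed by a closed orbit, after a change of time with derivative $1+O(\epsilon)$.

Consider the cocycles
\[
A_t=e^t\,d\varphi_t|_{E^s},\qquad B_t=e^t\big((d\varphi_t|_{E^u})^{-1}\big)^*
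\]
on $E^s$ and $(E^u)^*$. They and their inverses have norm $O(e^{\delta|t|})$. By (i), they have equal traces over every closed orbit, prime or not.

\emph{Step 1: holonomies} (compare \cite{KS}). Let $I_{xy}$ be a $C^1$ family of identifications of nearby fibers, with $I_{xx}=\mathrm{id}$. For $y$ on the strong stable leaf of $x$, put
\[
H_{xy}=\lim_{t\to\infty}A_t(y)^{-1}I_{\varphi_tx,\varphi_ty}A_t(x).
\]
For $y$ near $x$, the increments over unit time are $O(e^{-(1-3\delta)t}\mathrm{dist}(x,y))$. So the limit exists, and $H_{xy}=I_{xy}+O(\mathrm{dist}(x,y))$. These maps compose along a leaf and are equivariant under the cocycle. By dominated convergence, $H_{xy}$ is differentiable along the leaf at $y=x$, with derivative continuous in $x$. The same construction applies to strong unstable leaves, and to $B$.

Fix a point $o$ of period $t_0$. A \emph{homoclinic loop} $\gamma$ leaves $o$ along its strong unstable leaf, follows an orbit forwards or backwards, and returns along the strong stable leaf. Any of the three pieces may be trivial. Transport around $\gamma$ defines automorphisms $A_\gamma$ of $E^s_o$ and $B_\gamma$ of $(E^u_o)^*$.

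\emph{Step 2: extension.} Suppose that a subspace of $E_o^s$, or a linear map $E_o^s\to(E_o^u)^*$, is invariant under all homoclinic loops. We claim that it extends to a Lipschitz section over $\Sigma$, invariant under the flow and the holonomies.

Let $\mathcal H$ be the dense set of points lying on both the weak stable and the weak unstable manifold of $o$. We can transport the object to a point of $\mathcal H$ along the strong unstable leaf of $o$ and then an orbit, or along the strong stable leaf and then an orbit. A path of the first kind and one of the second form a homoclinic loop, so all these paths give the same result. The resulting section over $\mathcal H$ is invariant under the flow and both holonomies. Nearby points $x,y\in\mathcal H$ are joined by an orbit arc, a stable arc and an unstable arc, with vertices in $\mathcal H$ and total length $O(\mathrm{dist}(x,y))$. The section is thus bounded and Lipschitz, and the claim follows by continuity. For subspaces, the Lipschitz constant is uniform in $X$.

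\emph{Step 3: irreducibility.} If $X$ is close enough to $X_0$, the $A_\gamma$ have no common invariant subspace other than $0$ and $E^s_o$. Otherwise Step 2 and the Arzel\`a--Ascoli theorem would give a proper nonzero continuous invariant subbundle of $E^s$ for $X_0$. For that flow $A_t$ is parallel transport on $v^\perp$. The length of the projection of the second frame vector onto the subbundle would be a nonconstant continuous invariant of the frame flow on the orientation cover. This contradicts Moore's theorem that the frame flow of a closed oriented hyperbolic manifold is ergodic \cite{Mo}.

\emph{Step 4: traces.} Let $\gamma_1,\dots,\gamma_j$ be homoclinic loops, with $j\le2d^2$. Put $\mathsf a=A_{t_0}(o)$, $\mathsf b=B_{t_0}(o)$, and
\[
\Delta(n)=\tr\prod_{i=1}^j\mathsf a^nA_{\gamma_i}\mathsf a^n-\tr\prod_{i=1}^j\mathsf b^nB_{\gamma_i}\mathsf b^n .
\]
Prolong the orbit arc of each $\gamma_i$ by a time $nt_0$ at both ends. The endpoints are then within $\epsilon=O(e^{-(1-\delta)nt_0})$ of $o$. By equivariance, the cocycle $A$ along the prolonged arc equals $\mathsf a^nA_{\gamma_i}\mathsf a^n$, up to holonomies that are $O(\epsilon)$-close to the identity. The same holds for $B$.

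Shadow this chain of arcs by a closed orbit, over which $A$ and $B$ have equal traces. Comparing the products one unit of time at a time gives
\[
|\Delta(n)|\le Cn^2e^{2j\delta nt_0}\epsilon=O(e^{-nt_0/2}).
\]
On the other hand, $\Delta(n)=\sum_\lambda P_\lambda(n)\lambda^n$ for all $n\ge0$. Here the $P_\lambda$ are polynomials, and each $\lambda$ is a product of $2j$ eigenvalues of $\mathsf a$ or of $\mathsf b$. Since $|\lambda|\ge e^{-2j\delta t_0}>e^{-t_0/2}$, all the $P_\lambda$ vanish. In particular $\Delta(0)=0$.

The algebra generated by the pairs $(A_\gamma,B_\gamma)$ has dimension at most $2d^2$, so it is spanned by words of length at most $2d^2$. Its representations on $E_o^s$ and $(E_o^u)^*$ therefore have the same character. In characteristic zero the character determines the composition factors, and the first representation is irreducible. So the two are isomorphic.

\emph{Step 5: the form.} By Step 2, this isomorphism extends to a bundle map $\Phi:E^s\to(E^u)^*$ that intertwines the cocycles and their holonomies. The set where $\Phi$ is singular is closed, and it is open by the local product structure, so it is empty. By Step 1, $\Phi$ has continuous derivatives along the orbits and along the stable and unstable leaves. Hence it is $C^1$.

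Define $\omega$ on $T\Sigma/\R X$ by declaring $E^s$ and $E^u$ isotropic and setting $\omega(\xi^s,\xi^u)=(\Phi\xi^s)(\xi^u)$. This is a $C^1$ two-form on $\Sigma$, with kernel $\R X$, and it is preserved by the flow. So $d\omega$ is continuous, preserved by the flow, and annihilated by $X$. Among any three vectors taken from $E^s\cup E^u$, two lie in the same bundle. Since $2(1-\delta)>1+\delta$, flowing forwards or backwards shows that $d\omega$ vanishes on them. Thus $d\omega=0$, and $\omega$ is smooth by Proposition \ref{p:reg} of the Appendix.
\end{proof}

Floquet multipliers are preserved by $C^1$ orbit equivalences. For these systems, a $C^1$ orbit equivalence with any Hamiltonian flow on a regular energy level therefore already implies (iii). This cannot be weakened to $C^0$: by structural stability, every one of them is topologically orbit equivalent to the geodesic flow of $g_0$.

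\section{Examples}

\subsection{A Twisted Nonholonomic Particle}

Take coordinates $(z,\zeta,\eta)\in\R\times\mathbb C\times\mathbb C$, put $\varrho=2+\cos z$, and consider
\[
L=\tfrac12\dot z^2+\tfrac14\big(|\dot\zeta|^2+|\dot\eta|^2\big)+\frac1{2\varrho^2},\qquad \dot\eta=e^{2iz}\dot\zeta .
\]
This is an abelian Chaplygin system with $m=3$ and $V=-1/(2\varrho^2)$. Its reduced equations are $\ddot z=-V'(z)$ and $\ddot\zeta=-i\dot z\dot\zeta$. The constraint force vanishes when $\dot z=0$ and when $\dot\zeta=0$. For $s=0$, equation \eqref{star} at such velocities gives $df=0$, and at any other velocity it then gives $f=0$. So there is no reducing multiplier.

Write $\zeta=x+iy$, and let $J=J_1+iJ_2=e^{iz}\dot\zeta$, which is conserved. On the level $h=0$ the vector $n=\varrho(J_1,J_2,\dot z)$ has unit length. Consider the closed form
\[
\omega=(dJ_1\wedge dx+dJ_2\wedge dy)+\cos z\,d\dot z\wedge dz+n^*(\text{area form of }S^2).
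\]
Put $\gamma_1=J_1dJ_1+J_2dJ_2$ and $\gamma_2=J_1dJ_2-J_2dJ_1$. The three terms of $\omega$ contract with the vector field to
\[
-\cos z\,\gamma_1+\sin z\,\gamma_2,\qquad \cos z\,\gamma_1,\qquad \varrho'\gamma_2=-\sin z\,\gamma_2 .
\]
These sum to zero, so $\omega$ is invariant. It has degree one and nonzero integral over a fiber, so it is a form of Theorem \ref{t:red} with $s\ne0$. Where $\dot z\neq0$, it is nondegenerate on the slices $z=\text{const}$. Hence $N$ vanishes nowhere, and $\omega$ Hamiltonizes the whole level.

\subsection{A Chaotic System That Only the Monopole Hamiltonizes}

Let $M$ be a closed oriented hyperbolic three-manifold. Its Levi-Civita connection $\nabla^0$ has $F(Y,Z)=Y\times Z$, so Corollary \ref{c:conn} applied to it returns the geodesic flow. Choose normal coordinates $x^i$ at a point $r_0$, the corresponding radially parallel frame $e_i$, and a cutoff function $\chi$ equal to $1$ near $r_0$. Put
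\[
D_Yu=\nabla^0_Yu+\tfrac12\epsilon\,\chi\,(x^3)^2\,dx^2(Y)\,e_1\times u .
\]
For small $\epsilon\ne0$, Corollary \ref{c:conn} gives a pinched Chaplygin system with an Anosov flow, which is Hamiltonized by $\Omega$.

Up to terms $O(|x|^2)$, the only change in the curvature is that $\ip{F,e_1}=(1-\epsilon x^3)\,e^2\wedge e^3$. To the same order, the new orthonormal frame is $\bar e_1=(1-\epsilon x^3)e_1$, $\bar e_2=e_2$, $\bar e_3=e_3$. This frame is parallel at $r_0$, so there
\[
T(e_3,e_1)=-[\bar e_3,\bar e_1]=\epsilon e_1,\qquad T(e_3,e_2)=0 .
\]
Take $s=0$ and $Y=e_3$ in \eqref{star}. The choice $v=e_2$ gives $df(e_3)=0$, and then $v=e_1$ gives $f(r_0)=0$. By Theorem \ref{t:red}, $f\equiv0$.

Since \eqref{star} is linear and $(0,1)$ solves it, Theorem \ref{t:main} shows that the multiples of $\Omega$ are the \emph{only} invariant forms. No nonzero one is exact. So the flow is not a time change of a Reeb flow, and its trajectories are not the geodesics of any Finsler metric. By Corollary \ref{c:conv}, it is not conformally Hamiltonian near any positive energy level. Nevertheless, all its nonconstant trajectories are, up to a change of time, those of a Hamiltonian system with three degrees of freedom on one energy level.

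\section{Conclusion and Future Directions}

For pinched systems, the unrestricted Hamiltonization problem is equivalent to the single linear system \eqref{star} on the shape space. In four or more degrees of freedom, the failure of the multiplier equation thus rules out every smooth Hamiltonization. In three degrees of freedom it does not, and the source term in \eqref{star} accounts exactly for the difference.

We have not optimized the constant in \eqref{pinch}, but the description of the invariant forms does need some pinching. On a complex hyperbolic manifold with curvature in $[-4,-1]$ and complex structure $\mathsf J$, the form $d\ip{\mathsf Jv,\nabla v}-4\pi^*\ip{\mathsf J\cdot,\cdot}$ is invariant and has degree two. We do not know whether negative curvature alone makes \eqref{star} necessary for Hamiltonization. Theorem \ref{t:poly} reduces that question to forms of bounded degree. It would also be interesting to extend the monopole mechanism to systems with momentum equations, and to look for it among rolling bodies.

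\section{Appendix}

\subsection{Proof of Proposition \ref{p:energy}}

Work in an orthonormal frame. Put $u_i=\nabla_{e_i}u$ and $V_{ij}=v_i\partial_j-v_j\partial_i$, where $\partial_j=\partial/\partial v_j$. The $V_{ij}$ are skew-adjoint on each fiber $S$ of $\Sigma$. If $G$ is the spherical gradient of $u$, then $V_{ij}u=v_iG_j-v_jG_i$ and $\|G\|^2=\lambda_l\|u\|^2$. We compute in two ways the quantity
\[
\mathcal Q=\sum_{i,j}\int_S\ip{V_{ij}u_i,u_j}.
\]

First let $U=\sum_iv_iu_i$. On $S$ we have $U=X_+u+X_-u$. Applying the Laplacian in $v$ to $U=X_+u+|v|^2X_-u$ gives $\sum_i\partial_iu_i=(2l+m-2)X_-u$. Moreover
\[
\sum_iV_{ij}u_i=\partial_jU-u_j-v_j\sum_i\partial_iu_i .
\]
The divergence theorem, applied to the field $\ip{U,u_j}$ of degree $2l+1$, gives $\int_S\sum_j\partial_j\ip{U,u_j}=(2l+m)\int_S|U|^2$. Therefore
\begin{equation}\label{Q1}
\mathcal Q=\int_S(2l+m)|X_+u|^2-(2l+m-4)|X_-u|^2-|\nabla u|^2 .
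\end{equation}

Next let $Z$ be the vector field on $M$ with components $Z_j=\sum_i\int_S\ip{V_{ij}u_i,u}$. Then
\[
\mathcal Q=\tr\nabla Z+\sum_j\int_S\ip{\nabla^2_{e_j,v}u-\nabla^2_{v,e_j}u,\,G_j},
\]
and $\tr\nabla Z=\operatorname{div}Z+\theta(Z)$. The Ricci identity with torsion reads
\[
\nabla^2_{e_j,v}u-\nabla^2_{v,e_j}u=-\sum_k\ip{R(e_j,v)v,e_k}G_k+R^{\mathcal E}(e_j,v)u-\nabla_{T(e_j,v)}u .
\]
Since $G\perp v$, the first term on the right contributes at least $K_0|G|^2$. The second contributes at most $\rho\sqrt{m-1}\,|u||G|$ in absolute value. The third term and $\theta(Z)=-\sum_{i,j}\theta_j\int_S\ip{u_i,V_{ij}u}$ together contribute at most $\tau|\nabla u||G|$ in absolute value. Hence
\[
\int_M\mathcal Q\ \ge\ K_0\|G\|^2-\rho\sqrt{m-1}\,\|u\|\|G\|-\tau\|\nabla u\|\|G\| .
\]
Combine this with \eqref{Q1}, and use $\|\nabla u\|^2-\tau\|\nabla u\|\|G\|\ge-\frac14\tau^2\|G\|^2$. \qed

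\subsection{Smoothness of Closed Invariant Forms}

The argument below is a variant of the radial estimates of microlocal analysis \cite[Appendix E]{DZ}. Closedness removes the components that would otherwise obstruct it.

\begin{proposition}\label{p:reg}
For the flows in the proof of Theorem \ref{t:per}, every $C^1$ two-form $\omega$ with $d\omega=0$ and $i_X\omega=0$ is smooth.
\end{proposition}

\begin{proof}
Fix a metric on $\Sigma$. Let $\mathcal K$ be the compact set of pairs $(\xi,\sigma)$, consisting of a unit covector and a unit complex two-form at the same point, such that $\xi\wedge\sigma=0$ and $i_X\sigma=0$. These conditions imply $\xi(X)=0$. Decompose
\[
\xi=\xi_++\xi_-,\qquad \sigma=\sigma_{++}+\sigma_{+-}+\sigma_{--},
\]
where $+$ refers to $(E^s)^*$ and $-$ to $(E^u)^*$. Put $b_\pm=|\xi_\pm|(|\sigma_{\pm\pm}|+|\sigma_{+-}|)$. If $\xi_+\ne0$ and $b_+=0$, then $\sigma=\sigma_{--}$, and $\xi\wedge\sigma$ has the nonzero component $\xi_+\wedge\sigma$. This is impossible, and the same holds with the signs exchanged. So $\max(b_+,b_-)$ has a positive lower bound on $\mathcal K$.

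Let $\xi_t,\sigma_t$ be the push-forwards by $\varphi_t$, and let $j_t$ be the Jacobian of $\varphi_t$. For $t\ge0$ and some $c>0$,
\[
|\xi_{\pm t}|\ge ce^{(1-\delta)t}|\xi_\pm|,\qquad j_{\pm t}|\xi_{\pm t}|^2|\sigma_{\pm t}|^2\ge ce^{(2-6\delta-2d\delta)t}\,b_\pm^2 .
\]
We can therefore fix a large $t$ such that, at each point of a neighborhood of $\mathcal K$, one of the two signs satisfies
\begin{equation}\label{grow}
|\xi_{\pm t}|\ge1,\qquad j_{\pm t}|\xi_{\pm t}|^2|\sigma_{\pm t}|^2\ge3 .
\end{equation}

Suppose that $\omega$ lies in the Sobolev space $H^{\nu-1/2}$, where $\nu\ge3/2$. This is true for $\nu=3/2$. For $0<\epsilon\le1$, let $P$ be a pseudodifferential operator whose symbol for $|\xi|\geq1$ is
\[
p(\xi)=|\xi|^\nu(1+\epsilon|\xi|^2)^{(1-\nu)/2}.
\]
Each $P$ has order one, the family is bounded in order $\nu$, and $p(\xi)/|\xi|$ increases with $|\xi|$. With $\Delta$ the nonnegative Laplacian and $\ell$ a large constant, consider
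\begin{align*}
\mathfrak q(u)={}&\|P(\varphi_t)_*u\|^2+\|P(\varphi_{-t})_*u\|^2-2\|Pu\|^2\\
&+\ell\,\|Pi_Xu\|^2+\ell\,\|P(1+\Delta)^{-1/2}du\|^2 .
\end{align*}
The flow preserves $\omega$, so $\mathfrak q(\omega)=0$. Also $\mathfrak q$ is the quadratic form of a pseudodifferential operator, with principal symbol
\[
\sum_\pm j_{\pm t}\,p(\xi_{\pm t})^2|\sigma_{\pm t}|^2+p(\xi)^2\Big(-2|\sigma|^2+\ell\,|i_X\sigma|^2+\ell\,\frac{|\xi\wedge\sigma|^2}{|\xi|^2}\Big).
\]
For large $|\xi|$ this is at least $p(\xi)^2|\sigma|^2$, uniformly in $\epsilon$. In a conic neighborhood of $\mathcal K$ this follows from \eqref{grow} and the monotonicity of $p/|\xi|$. Elsewhere it follows by taking $\ell$ large.

The sharp G\aa rding inequality for systems \cite[Section 18.1]{Ho} says that an operator of order $2\nu$ with nonnegative principal symbol is bounded below by $-C\|u\|^2_{H^{\nu-1/2}}$, uniformly over bounded families. Hence
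\[
\mathfrak q(u)\ge\|Pu\|^2-C\|u\|^2_{H^{\nu-1/2}},
\]
with $C$ independent of $\epsilon$. For fixed $\epsilon$ both sides are continuous on $H^{\nu-1/2}$, so we may take $u=\omega$. Thus $\|P\omega\|$ stays bounded as $\epsilon\to0$, and $\omega\in H^\nu$. By induction $\omega$ is smooth.
\end{proof}

\end{document}
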